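\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\sL}{\mathcal L}
\newcommand{\sF}{\mathcal F}
\newcommand{\sB}{\mathcal B}
\newcommand{\sM}{\mathcal M}
\newcommand{\sR}{\mathcal R}
\newcommand{\ve}{\varepsilon}

\title{\bf Asymptotic number of words\\ with subexponential complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Let $p(m)$ be the number of distinct factors of length $m$ of a word. In 2010 Mauduit and Moreira considered the problem of counting the words of length $n$ that occur in some infinite word with $p\le f$, where $f$ is a given subexponential function. For powers $f(m)=Cm^\alpha$, the order of magnitude of the logarithm of this number was found recently. We determine its exact asymptotic behaviour for superlinear subexponential functions of regular growth. If $f$ has index $\alpha\in[1,\infty]$, it is equivalent to
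$$\Big(\frac{\alpha-1}{1-2^{1-\alpha}}\Big)^{1/\alpha}\int_1^n\frac{\log y}{f^{-1}(y)}\,dy .$$
We also obtain the leading constant in the number of bits needed to store a word of large substring complexity, and the critical exponent for the generalized Hausdorff measures of the associated sets of real numbers.

\section{Notations}

Let $q\ge2$ be an integer and $A=\{0,\dots,q-1\}$. The integer $q$ is fixed, except in Theorem \ref{delta} and its proof. Positions in a word are numbered from $1$, and $u(i,j]$ is the factor of $u$ that occupies the positions $i+1,\dots,j$. We write $x^+=\max\{x,0\}$.

\begin{definition}
The {\it complexity function} $p_u$ of a finite or infinite word $u$ sends each integer $m\ge1$ to the number of distinct factors of length $m$ of $u$.
\end{definition}

For a positive function $f$ on $[1,\infty)$, we put
$$W(f)=\{w\in A^\N:\ p_w\le f\},\qquad \sF_n(f)=\{u\in A^n:\ p_u\le f\},$$
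and we let $\sL_n(f)$ be the set of the words of length $n$ that are factors of at least one element of $W(f)$. Thus $\sL_n(f)\subset\sF_n(f)$.

A positive continuous function $v$ has {\it index} $\rho\in(-\infty,\infty]$ if $v(cx)/v(x)\to c^\rho$ as $x\to\infty$, for every $c>1$. We shall use the following standard facts on regular variation (see [BGT87, Sections 1.3, 1.5 and 2.4]).

\begin{lemma}\label{RV}
If $v$ has finite index $\rho$, then $v(cx)/v(x)\to c^\rho$ uniformly for $c$ in compact subsets of $(0,\infty)$, and $\log v(x)/\log x\to\rho$. If moreover $\rho>-1$, then $\int_1^xv\sim xv(x)/(\rho+1)$. The inverse of an increasing function of index $\alpha\in(0,\infty]$ has index $1/\alpha$.
\end{lemma}

When $f$ is continuous, strictly increasing and unbounded, with $f(1)\ge1$, we denote its inverse by $g$, and we set $g(y)=1$ for $1\le y\le f(1)$. We then define
$$\psi(y)=\frac{\log y}{g(y)},\qquad I_f(n)=\int_1^n\psi(y)\,dy .$$
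Finally, for $1\le\alpha<\infty$, let
$$\kappa_\alpha=\Big(\int_{1/2}^1z^{\alpha-2}\,dz\Big)^{-1/\alpha},$$
and let $\kappa_\infty=1$. Thus $\kappa_1=1/\log2$, and $\kappa_\alpha=\big(\frac{\alpha-1}{1-2^{1-\alpha}}\big)^{1/\alpha}$ for $1<\alpha<\infty$.

\section{Presentation of the results}

The problem of estimating $|\sL_n(f)|$ for a subexponential function $f$ goes back to Mauduit and Moreira [MM10]. For $f(m)=m^\alpha$ with $\alpha>1$ (modified for small $m$), their results give
$$c\,\frac{n^{1-1/\alpha}}{\log n}\le\log|\sL_n(f)|\le c'(n\log n)^{(\alpha+1)/(\alpha+2)} .$$
Stucky-Mack [SM26] recently showed that the order of $\log|\sL_n(f)|$ is $n^{1-1/\alpha}\log n$ when $f(m)=Cm^\alpha$ with $C\ge2$. He also deduced from [RRRS13] and [KNP23] that the order is $\log^2n$ when $2m\le f(m)\le Cm$. The upper and lower bounds in these results differ by constant factors.

We give an asymptotic formula for $\log|\sL_n(f)|$ which holds from barely superlinear to barely subexponential growth.

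\begin{definition}
Let $1\le\alpha\le\infty$. A continuous and strictly increasing function $f$ on $[1,\infty)$ satisfies the conditions $(\sR_\alpha)$ if

i) $f(m)\ge m+1$ for every integer $m\ge1$, and $f(x)/x\to\infty$;

ii) $f$ has index $\alpha$;

iii) in the case $\alpha=\infty$, the function $\frac1x\log f(x)$ is eventually non-increasing and tends to $0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
If $f$ satisfies the conditions $(\sR_\alpha)$, then as $n\to\infty$
$$\log|\sL_n(f)|\sim\log|\sF_n(f)|\sim\kappa_\alpha\,I_f(n).$$
\end{theorem}

\begin{example}
If $f(x)=Cx^\alpha$ with $\alpha>1$ and $C\ge2$, then
$$\log|\sL_n(f)|\sim\frac{\alpha}{\alpha-1}\Big(\frac{C(\alpha-1)}{1-2^{1-\alpha}}\Big)^{1/\alpha}n^{1-1/\alpha}\log n .$$
For $f(x)=2x^2$ this is $4\sqrt n\log n$. Suppose next that $f$ is continuous, strictly increasing and satisfies i). If $f(x)\sim x(\log x)^\beta$ with $\beta>0$, then
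$$\log|\sL_n(f)|\sim\frac{(\log n)^{\beta+2}}{(\beta+2)\log2}.$$
If $f(x)=\exp(x^\beta)$ for large $x$, with $0<\beta<1$, then $\log|\sL_n(f)|\sim n(\log n)^{1-1/\beta}$.
\end{example}

\begin{remark}
Theorem \ref{main} does not cover the functions for which $f(x)/x$ is bounded. At the other end, condition iii) cannot be removed. For $f(x)=\max\{x+1,\theta^x\}$ we have $I_f(n)\sim n\log\theta$, whereas the limit of $\log|\sL_n(f)|/(n\log\theta)$ is arbitrarily close to $\frac12$ for suitable $\theta>1$, by [MM18, Sections 4 and 5].
\end{remark}

The same counting problem arises in data compression, with a bound that depends on $n$. The {\it substring complexity} of a finite word $u$ is $\max_m p_u(m)/m$. Let $N(n,q,\delta)$ be the number of words in $A^n$ of substring complexity at most $\delta$. Then $\lceil\log_2N(n,q,\delta)\rceil$ is the least number of bits with which all these words can be encoded. Kociumaka, Navarro and Prezza [KNP23] determined this quantity up to a constant factor. We find the constant.

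\begin{theorem}\label{delta}
Let $2\le q\le\delta$ and $R=n/(\delta\log_q\delta)$. As $\delta$ and $R$ tend to infinity, we have, uniformly in $q$,
$$\log_2N(n,q,\delta)\sim\tfrac12\,\delta\,\log_2R\;\log_2(n\delta).$$
\end{theorem}

Our last result concerns the sets of real numbers
\begin{align*}
C(f)&=\Big\{\sum_{i\ge1}w_iq^{-i}:\ w\in W(f)\Big\},\\
C'(f)&=\big\{[0;w_1+1,w_2+1,\dots]:\ w\in W(f)\big\},
\end{align*}
considered in [MM12]. They have Hausdorff dimension zero, so one looks for the gauges $h$ at which their Hausdorff measure $\mu_h$ passes from $\infty$ to $0$. For $f(x)=Cx^\alpha$, the critical gauge of $C(f)$ is given in [SM26] up to an undetermined constant in the exponent, and the case of $C'(f)$ is left open there. For $s>0$, $b>1$ and small $r>0$, put
$$h_{s,b}(r)=\exp\big(-s\,I_f(\log_b(1/r))\big).$$

\begin{theorem}\label{haus}
Suppose that $f$ satisfies $(\sR_\alpha)$, and let $(E,b)$ be either $(C(f),q)$ or $\big(C'(f),\frac{3+\sqrt5}2\big)$. Then $\mu_{h_{s,b}}(E)=\infty$ if $s<\kappa_\alpha$, and $\mu_{h_{s,b}}(E)=0$ if $s>\kappa_\alpha$.
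\end{theorem}

Theorem \ref{main} follows from the upper bounds of Section \ref{up} (Theorems \ref{universal} and \ref{upper}) and the construction of Section \ref{low} (Theorem \ref{lower}). The upper bounds rest on a factorization of finite words, studied in Section \ref{fact}. Theorems \ref{delta} and \ref{haus} are proved in Sections \ref{secdelta} and \ref{sechaus}.

\section{Factorization into blocks of rounded lengths}\label{fact}

Raskhodnikova, Ron, Rubinfeld and Smith [RRRS13] bounded the number of blocks in the Lempel--Ziv factorization [LZ76] by observing that a window which contains a first occurrence is itself a first occurrence. The upper bounds of [SM26] use the same observation, and so do ours. We sharpen the method in two ways.

First, we restrict the lengths of the blocks to a sequence of ratio close to $1$, so that the cost of recording them becomes negligible. (Blocks of geometrically spaced lengths are familiar from approximation algorithms; see for example [FGGK15].) Second, we count the windows by means of the function
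$$\tau_x(t)=\big(\min\{t,\,x-t\}\big)^+\qquad(x,t>0),$$
which will also govern the construction of Section \ref{low}.

\begin{lemma}\label{tau}
For all $x,t>0$ we have
\begin{align}
\int_t^\infty\tau_z(t)\,\frac{dz}{z^2}&=\log2,\label{t1}\\
\sum_{i\ge0}\frac{\tau_{x/2^i}(t)}{x/2^i}&=\Big(1-\frac tx\Big)^+,\label{t2}\\
\tau_x(t)&=\int_{x/2}^x t\,{\bf 1}_{\{t\le z\}}\,\frac{x\,dz}{z^2}.\label{t3}
\end{align}
\end{lemma}

\begin{proof}
In (\ref{t1}), the intervals $[t,2t]$ and $[2t,\infty)$ contribute $\log2-\frac12$ and $\frac12$. The sum (\ref{t2}) telescopes, because $\tau_x(t)/x=(1-t/x)^+-(1-2t/x)^+$. The integral in (\ref{t3}) equals $t$, $x-t$ or $0$ according as $t\le x/2$, $x/2<t\le x$ or $t>x$.
\end{proof}

In the rest of this section, $f$ is any non-decreasing function on $[1,\infty)$ such that $f(m)\ge m$ for all integers $m\ge1$. Fix $\eta\in(0,1)$ and let
$$\lambda_0=1,\qquad\lambda_{k+1}=\lceil(1+\eta)\lambda_k\rceil,\qquad\Lambda=\{\lambda_k:\ k\ge0\}.$$

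\begin{definition}
The {\it rounded factorization} of $u\in A^n$ is built from left to right. Suppose that $u(0,i]$ has been cut into blocks and that $i<n$. The next block is the longest factor $u(i,i+t]$ with $t\in\Lambda$ which also has an occurrence starting at one of the positions $1,\dots,i$. The two occurrences may overlap. If there is no such factor, the next block is a single letter.
\end{definition}

We denote the lengths of the blocks by $t_1,\dots,t_J$, so that $\sum_jt_j=n$. For $x\ge1$ we put
\begin{align*}
F(x)&=f\big((1+\eta)x+5\big)+(1+\eta)x+5,\\
\varphi(x)&=\log\min\{q^x,\ 2f(x)+q,\ n+q\}+2\log\Big(2+\frac{\log\min\{x,n\}}{\log(1+\eta)}\Big).
\end{align*}
Both functions are positive and non-decreasing.

\begin{lemma}\label{window}
If $u\in\sF_n(f)$, then $\sum_j\tau_x(t_j)\le\min\{F(x),n\}$ for every $x\ge1$.
\end{lemma}

\begin{proof}
The bound $n$ follows from $\tau_x(t)\le t$. For the other bound, put $r=\lceil x/2\rceil$ and $\ell=2r+\lceil2\eta r\rceil$, so that $\ell\le(1+\eta)x+5$.

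Call a position $a$ {\it central} if the block containing it lies inside the interval $(a-r,a+r]$. In a block $u(i,i+t]$, the central positions are the $i+d$ with $1\le d\le t$ and $t-r\le d\le r$. There are at least $\tau_{2r}(t)\ge\tau_x(t)$ of them. It is therefore enough to show that $u$ has at most $p_u(\ell)+\ell$ central positions.

To a central position $a$ we attach the window $(a-r,\,a-r+\ell]$. With at most $\ell$ exceptions, this window lies inside $(0,n]$. Suppose that it does, and let $u(i,i+t]$ be the block containing $a$. Since $t\le2r$, the window contains the interval $(i,i+t']$, where $t'=t+\lceil\eta t\rceil$ is the successor of $t$ in $\Lambda$. By the choice of the block, $u(i,i+t']$ has no earlier occurrence. Hence the factor read in the window has no earlier occurrence either. Distinct windows of this kind thus carry distinct factors of length $\ell$.
\end{proof}

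\begin{lemma}\label{kraft}
If $\sF_n(f)\ne\emptyset$, then $\log|\sF_n(f)|\le\max_{u\in\sF_n(f)}\sum_j\varphi(t_j)$.
\end{lemma}

\begin{proof}
For a finite word $P$ and $t\ge2$, let $V(P,t)$ be the set of the words $v\in A^t$ that have an occurrence in $Pv$ starting inside $P$. Let $V(P,1)=A$. For $t\ge2$, such a word $v$ is determined by $P$ and the starting position of this occurrence. Moreover, either $v$ is a factor of $P$, or this position is one of the last $t-1$ positions of $P$. So, if $P$ is a prefix of a word of $\sF_n(f)$, we have for every $t\ge1$
$$|V(P,t)|\le\min\{q^t,\ 2f(t)+q,\ n+q\}.$$

Consider the following random process, which starts from the empty word. Given the current word $P$, choose $k\ge0$ with probability $\frac1{(k+1)(k+2)}$ and append a uniformly chosen element of $V(P,\lambda_k)$; stop if this set is empty. Since $\lambda_k\ge(1+\eta)^k$, the probability that the process begins by producing the successive blocks of a given $u\in\sF_n(f)$ is at least $\exp(-\sum_j\varphi(t_j))$. For distinct words $u$ of length $n$ these events are disjoint, so their probabilities add up to at most $1$.
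\end{proof}

\begin{theorem}\label{bounds}
We have
\begin{equation}\label{A}
\log|\sF_n(f)|\le\frac1{\log2}\int_1^\infty\min\{F(x),n\}\,\varphi(x)\,\frac{dx}{x^2}.
\end{equation}
Moreover, for every $x\ge1$,
\begin{equation}\label{B}
\log|\sF_n(f)|\le\Big(\frac nx+S(x)\Big)\varphi(n),\quad\mbox{where }\ S(x)=\sum_{i\ge0,\ 2^i\le x}\frac{F(x/2^i)}{x/2^i}.
\end{equation}
\end{theorem}

\begin{proof}
As $\varphi$ is non-decreasing, (\ref{t1}) gives
$$\varphi(t_j)\log2\le\int_1^\infty\tau_x(t_j)\,\varphi(x)\,\frac{dx}{x^2}.$$
Summing over $j$ and applying Lemmas \ref{window} and \ref{kraft}, we obtain (\ref{A}).

Next we sum (\ref{t2}) over $t=t_1,\dots,t_J$. The terms with $x/2^i<1$ vanish, so Lemma \ref{window} gives
$$J-\frac nx\le\sum_j\Big(1-\frac{t_j}x\Big)^+\le S(x).$$
Since $\sum_j\varphi(t_j)\le J\varphi(n)$, Lemma \ref{kraft} yields (\ref{B}).
\end{proof}

\section{The constant $\kappa_\alpha$ is an upper bound}\label{up}

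The case $\alpha=1$ is contained in the following statement, which does not require $f$ to have an index.

\begin{theorem}\label{universal}
If $f$ is continuous, strictly increasing and satisfies condition i), then
$$\log|\sF_n(f)|\le\Big(\frac1{\log2}+o(1)\Big)I_f(n).$$
\end{theorem}

\begin{proof}
Put $M(x)=\min\{f(x),n\}$. Writing $1/g(y)=\int_{g(y)}^\infty x^{-2}dx$ and exchanging the integrals, we get
$$I_f(n)=\int_1^\infty\big(M(x)\log M(x)-M(x)+1\big)\frac{dx}{x^2}.$$
We have $I_f(n)\to\infty$, because $g(y)=o(y)$. Also $M(x)$ is large when both $x$ and $n$ are large. Therefore
\begin{equation}\label{IM}
I_f(n)\sim\int_1^\infty M(x)\log M(x)\,\frac{dx}{x^2}.
\end{equation}

Fix $\eta$. As $f(x)/x\to\infty$, there is $x_1$ such that, for $x\ge x_1$ and $n\ge x_1$,
$$F(x)\le(1+\eta)f\big((1+2\eta)x\big)\qquad\mbox{and}\qquad\varphi(x)\le(1+\eta)\log M(x).$$
The interval $[1,x_1]$ contributes to (\ref{A}) a quantity bounded independently of $n$. On $[x_1,\infty)$ we take $(1+2\eta)x$ as the new variable, and (\ref{IM}) gives
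$$\log|\sF_n(f)|\le\frac{(1+\eta)^2(1+2\eta)+o(1)}{\log2}\,I_f(n).$$
It remains to let $\eta$ tend to $0$.
\end{proof}

\begin{theorem}\label{upper}
If $f$ satisfies $(\sR_\alpha)$ with $1<\alpha\le\infty$, then
$$\log|\sF_n(f)|\le(\kappa_\alpha+o(1))\,I_f(n).$$
\end{theorem}

\begin{proof}
The function $\psi$ has index $-1/\alpha>-1$, so that by Lemma \ref{RV}
\begin{equation}\label{karamata}
I_f(n)\sim\frac1{1-1/\alpha}\cdot\frac{n\log n}{g(n)}.
\end{equation}
Fix $\eta$. Then $\varphi(n)\le(1+o(1))\log n$. The function $G(x)=F(x)/x$ satisfies $G(x/2)/G(x)\to2^{1-\alpha}<1$. Since $S(x)=G(x)+S(x/2)$ for $x\ge2$, and $S/G$ is locally bounded, it follows that
$$S(x)\sim\frac{F(x)}{(1-2^{1-\alpha})\,x}.$$
We now choose $x$ in (\ref{B}).

If $\alpha<\infty$, we take $x=g(n)/\kappa_\alpha$. Then
$$F(x)\sim(1+\eta)^\alpha\kappa_\alpha^{-\alpha}\,n=(1+\eta)^\alpha\,\frac{1-2^{1-\alpha}}{\alpha-1}\,n,$$
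and therefore
$$\frac nx+S(x)\sim\kappa_\alpha\Big(1+\frac{(1+\eta)^\alpha}{\alpha-1}\Big)\frac n{g(n)}.$$

If $\alpha=\infty$, we take $x=g(n)/(1+2\eta)$. Then $F(x)=o(n)$, so that
$$\frac nx+S(x)\sim(1+2\eta)\frac n{g(n)}.$$

In both cases the result follows from (\ref{B}) and (\ref{karamata}) by letting $\eta$ tend to $0$.
\end{proof}

\section{The constant $\kappa_\alpha$ is optimal}\label{low}

As in the lower bounds of [KNP23] and [SM26], our words consist mostly of long constant runs. To reach the exact constant, the lengths of the runs must make Lemma \ref{window} almost an equality at every scale, and each run of length $t$ must carry almost $\log f(t)$ units of information. We store this information in the position and the shape of a short marker placed at the end of the run.

Given a positive integer $y_1$ and a function $t(y)$ which is non-decreasing for $y\ge y_1$ and takes positive integer values, we put
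\begin{equation}\label{cells}
t_j=t(y_j),\qquad y_{j+1}=y_j+t_j\qquad(j\ge1).
\end{equation}
Given non-empty sets $\sB_j\subset A^{t_j}$, we denote by $K$ the set of the infinite words $b_1b_2b_3\cdots$ with $b_j\in\sB_j$ for all $j$.

\begin{lemma}\label{constr}
Let $0<\ve<1$, and suppose that, for each $j$, every word of $\sB_j$ begins with at least $(1-\ve)t_j$ zeros. Let $Q(m)$ be the number of words of length $m$ that are factors of $b000\cdots$ for some $b\in\bigcup_j\sB_j$, and let $T(z)=\sum_{t_j\le z}t_j$. Then, for $w\in K$, $m\ge1$ and $x=m/(1-\ve)$,
$$p_w(m)\le Q(m)+\int_{x/2}^xT(z)\,\frac{x\,dz}{z^2}.$$
\end{lemma}

\begin{proof}
Consider the factor of length $m$ that starts at the $d$-th letter of $b_j$ counted from the right, where $1\le d\le t_j$. The word $b_{j+1}$ begins with at least $(1-\ve)t_j$ zeros. So this factor is counted by $Q(m)$, unless
$$d<m-(1-\ve)t_j=(1-\ve)(x-t_j).$$
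For each $j$, at most $\tau_x(t_j)$ values of $d$ satisfy this inequality. Hence $p_w(m)\le Q(m)+\sum_j\tau_x(t_j)$, and we conclude by (\ref{t3}).
\end{proof}

\begin{theorem}\label{lower}
Suppose that $f$ satisfies $(\sR_\alpha)$ and let $0<s<\kappa_\alpha$. There are a compact set $K\subset W(f)\cap\{0,1\}^\N$ and a probability measure $\nu$ on $K$ with the following properties.

a) For $n$ large and every $u\in A^n$, the set of the words of $K$ that begin with $u$ has measure at most $\exp(-sI_f(n))$.

b) The number of letters $1$ among the first $n$ letters of $w$ is $o(n)$, uniformly for $w\in K$.

\noindent In particular $\log|\sL_n(f)|\ge sI_f(n)$ for $n$ large.
\end{theorem}

\begin{proof}
Fix $\ve\in(0,\frac14)$ such that $s'=(1-\ve)(1-2\ve)\kappa_\alpha>s$. We shall choose the function $t(y)$ and sets $\sB_j$ of binary words so that the following holds whenever $y_1$ is large enough:
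\begin{itemize}
\item[(P1)] $p_w(m)\le f(m)$ for all $w\in K$ and $m\ge m_0$, where $m_0$ does not depend on $y_1$;
\item[(P2)] $t(y)\to\infty$ and $t(y)=o(y)$, and every letter $1$ of $b_j$ is at distance at least $c_0t_j$ from the preceding letter $1$ of $w$, where $c_0>0$ does not depend on $y_1$;
\item[(P3)] $\log|\sB_j|\ge(s'-o(1))\,t_j\,\psi(y_j)$ as $j\to\infty$.
\end{itemize}

Let us first see why this is enough. Take $y_1$ so large that $c_0t_1\ge m_0$. By (P2), a factor of length $m\le m_0$ of a word $w\in K$ contains at most one letter $1$, so that $p_w(m)\le m+1\le f(m)$. Together with (P1), this gives $K\subset W(f)$. Property b) also follows from (P2).

Let $\nu$ be the product of the uniform measures on the sets $\sB_j$. If $J$ is the number of complete blocks among the first $n$ letters, then the sets in a) have measure at most $\prod_{j\le J}|\sB_j|^{-1}$, and $y_{J+1}\sim n$. The function $\psi$ has finite index. By the uniformity in Lemma \ref{RV}, we have $t_j\psi(y_j)\sim\int_{y_j}^{y_{j+1}}\psi$ and $y\psi(y)=O(I_f(y))$. The latter estimate implies
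\begin{equation}\label{stable}
I_f(y')\sim I_f(y)\quad\mbox{whenever }y'\sim y\to\infty .
\end{equation}
So (P3) gives $\sum_{j\le J}\log|\sB_j|\ge(s'-o(1))I_f(n)$, which proves a).

We now distinguish two cases.

\medskip
1) {\it The case $\alpha<\infty$.} Put
$$c=\frac1{(1-2\ve)\kappa_\alpha},\qquad t(y)=\lceil c\,g(y)\rceil,\qquad\gamma=(1-\ve)(\alpha-1),\qquad k=\lceil\alpha-1\rceil.$$
If $\alpha>1$, let $D=\{\lfloor i^{k/\gamma}\rfloor:\ i\ge1\}$, so that $|D\cap[1,x]|=x^{\gamma/k}+O(1)$. Let $\sB_j$ be the set of the binary words of length $t_j$ with exactly $k+1$ letters $1$ such that
\begin{itemize}
\item[-] the last letter $1$ is in one of the last $\lfloor\ve t_j/2\rfloor$ positions;
\item[-] the distances between consecutive letters $1$ belong to $D\cap[\frac{\ve t_j}{4k},\frac{\ve t_j}{2k}]$.
\end{itemize}
For $\alpha=1$ we have $k=\gamma=0$, and the second condition is omitted. These sets are non-empty when $y_1$ is large, and the words of $\sB_j$ begin with at least $(1-\ve)t_j$ zeros. As $g(y)\to\infty$ and $g(y)=o(y)$, property (P2) holds.

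We have $\log|\sB_j|=(1+\gamma)\log t_j+O(1)$. Since $\log t_j\sim\frac1\alpha\log y_j$ and $1+\gamma\ge(1-\ve)\alpha$, this is at least $(1-\ve-o(1))\log y_j$. On the other hand $t_j\psi(y_j)\sim c\log y_j$. This proves (P3).

To prove (P1) we apply Lemma \ref{constr}. A word other than $0^m$ counted by $Q(m)$ is determined by the position of its first letter $1$ and by a list of at most $k$ distances in $D\cap[1,m]$. Hence $Q(m)=O(m^{1+\gamma})$. This is $o(f(m))$, by condition i) if $\alpha=1$ and by Lemma \ref{RV} if $\alpha>1$. Next, $t_j\le z$ implies $y_j\le f(z/c)$, so that $T(z)\le f(z/c)+z$ for $z\ge c$. With $x=m/(1-\ve)$ we obtain, for large $m$,
\begin{align*}
p_w(m)&\le o(f(m))+\int_{1/2}^1f(zx/c)\,\frac{dz}{z^2}\\
&=\Big(\frac1{(c(1-\ve))^\alpha}\int_{1/2}^1z^{\alpha-2}\,dz+o(1)\Big)f(m)\\
&=\Big(\Big(\frac{1-2\ve}{1-\ve}\Big)^\alpha+o(1)\Big)f(m).
\end{align*}
None of these bounds depends on $y_1$ or on $w$, so (P1) holds.

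\medskip
2) {\it The case $\alpha=\infty$.} Words whose letters $1$ are at least a fixed distance apart are used in [MM18] for exponential bounds of small entropy. Here we let the spacing grow along the word.

By condition iii), $\psi$ is eventually non-increasing and tends to $0$. It has index $0$, so that $\psi(y)=y^{-o(1)}$. Let $t(y)$ be the least integer $t\ge2$ such that
$$\frac{\log(et)}t\le(1-\ve)\psi(y).$$
Then $t(y)$ is eventually non-decreasing and tends to infinity. Moreover $t(y)=y^{o(1)}$ and $\log t(y)\sim(1-\ve)\,t(y)\psi(y)$. Let $\sB_j$ be the set of the binary words of length $t_j$ with a single letter $1$, placed in one of the last $\lfloor t_j/2\rfloor$ positions. Properties (P2) and (P3) follow at once.

To prove (P1), let $m$ be large and put $Y=f(m)/2$ and $t=t(Y)$. The blocks $b_j$ with $y_j<Y$ have total length at most $Y+t=(\frac12+o(1))f(m)$. This bounds the number of factors of length $m$ that start in these blocks.

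All the later blocks have length at least $t$. A factor of length $m$ that starts in one of them therefore contains at most $m/t+2$ letters $1$. The number of such words is at most
$$\sum_{i\le m/t+2}\binom mi\le t^{m/t+2}\Big(1+\frac1t\Big)^m\le t^2(et)^{m/t}\le t^2\exp\big((1-\ve)\,m\,\psi(Y)\big).$$
As $g$ has index $0$, we have $g(Y)\sim m$, and so $m\psi(Y)\sim\log f(m)$. The last bound is thus $f(m)^{1-\ve+o(1)}$. Altogether $p_w(m)\le(\frac12+o(1))f(m)$, uniformly in $w$ and in large $y_1$, which proves (P1).
\end{proof}

Since $\sL_n(f)\subset\sF_n(f)$, Theorems \ref{universal}, \ref{upper} and \ref{lower} together prove Theorem \ref{main}.

\section{The number of words of given substring complexity}\label{secdelta}

\begin{proof}[Proof of Theorem \ref{delta}]
We have $N(n,q,\delta)=|\sF_n(f)|$ with $f(x)=\delta x$. Put
$$x_0=\log_q\delta\ge1,\qquad H=\tfrac12\,\delta\log R\,\log(n\delta).$$
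We must show that $\log N(n,q,\delta)\sim H/\log2$. In this proof the implied constants may depend on $\eta$ or $\ve$, but not on $n$, $q$ or $\delta$. Note that $\delta\log n=o(H)$ and $x_0=O(\log\delta)$.

For the upper bound, we fix $\eta$ and cut the integral in (\ref{A}) at $x_1=5x_0/\eta$ and at $n/\delta=Rx_0$. On $[1,x_1]$ we have $F(x)=O(\delta x)$ and $\varphi(x)=O(x\log q)$, so this part is $O(\delta\log\delta)$. On $[n/\delta,\infty)$ we have $\varphi(x)=O(\log n)$, so this part is $O(\delta\log n)$. Between the two, we have uniformly
$$F(x)\le(1+2\eta)(\delta+1)x\qquad\mbox{and}\qquad\varphi(x)\le(1+o(1))\log(\delta x).$$
Since
$$\delta\int_{x_0}^{n/\delta}\log(\delta x)\,\frac{dx}x=\tfrac12\,\delta\log R\,\log(n\delta x_0)\sim H,$$
we obtain $\log N(n,q,\delta)\le(1+2\eta+o(1))H/\log2$.

For the lower bound, fix $\ve\in(0,\frac14)$ and put $c=\log2/(1-2\ve)$ and $\ell=\lceil x_0\rceil$. As $q^\ell\ge\delta$, we can choose a set $\sM\subset A^\ell$ with $\lceil\delta^{1-\ve}\rceil$ elements. We use (\ref{cells}) with
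$$y_1=\lceil12\,\delta\ell/\ve\rceil,\qquad t(y)=\lceil cy/\delta\rceil .$$
Since $c>\frac12$, we have $\ve t_j\ge6\ell\ge2(\ell+2)$ and $t_j\le(1+\ve)cy_j/\delta$. Let
$$\sB_j=\big\{0^{\,t_j-\ell-2-i}\,1\,v\,1\,0^i:\ v\in\sM,\ 0\le i\le\ve t_j/2\big\}.$$
These words begin with at least $(1-\ve)t_j$ zeros, so Lemma \ref{constr} applies. We have $T(z)\le(\delta/c+1)z$ and, uniformly for $m\ge1$,
$$Q(m)\le1+|\sM|(m+\ell+1)=o(\delta m).$$
Hence, when $\delta$ is large, every $w\in K$ satisfies
$$p_w(m)\le\Big(\frac{1-2\ve}{1-\ve}+o(1)\Big)\delta m\le\delta m\qquad\mbox{for all }m\ge1.$$

It remains to count the prefixes of length $n$ of the words of $K$. As $y_j\ge\delta$, we have $|\sB_j|\ge\delta^{1-\ve}\ve t_j/2\ge\frac\ve4\,y_j^{1-\ve}$. Also $y_{j+1}\le2y_j$ when $\delta$ is large. So, uniformly in $j$,
$$\log|\sB_j|\ge(1-\ve-o(1))\log y_{j+1}\ge\frac{(1-\ve-o(1))\,\delta}{(1+\ve)\,c}\int_{y_j}^{y_{j+1}}\frac{\log y}y\,dy.$$
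The blocks $b_j$ with $y_{j+1}\le n$ lie within the first $n$ letters, and the corresponding intervals $[y_j,y_{j+1}]$ cover $[y_1,n/2]$. Moreover
$$\delta\int_{y_1}^{n/2}\frac{\log y}y\,dy=\tfrac12\,\delta\,\log\frac n{2y_1}\,\log\frac{ny_1}2\sim H.$$
Therefore
$$\log N(n,q,\delta)\ge\Big(\frac{(1-\ve)(1-2\ve)}{1+\ve}-o(1)\Big)\frac H{\log2}.$$
We conclude by letting $\eta$ and $\ve$ tend to $0$.
\end{proof}

\section{The critical exponent of the Hausdorff measures is $\kappa_\alpha$}\label{sechaus}

We pass from counting to measures by a covering argument and the mass distribution principle, along the lines of [MM12] and [SM26].

\begin{proof}[Proof of Theorem \ref{haus}]
Let $\pi:A^\N\to[0,1]$ be the map given by the $q$-adic expansion or by the continued fraction expansion, so that $E=\pi(W(f))$. To each $u\in A^n$ corresponds the usual closed interval $\Delta(u)$, which contains $\pi(w)$ for every $w$ beginning with $u$. For fixed $n$, these intervals have disjoint interiors.

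In the $q$-adic case, $\Delta(u)$ has length $b^{-n}$. In the continued fraction case, its length lies between $\frac12d^{-2}$ and $d^{-2}$, where $d$ is the denominator of $[0;u_1+1,\dots,u_n+1]$. If $d_n$ is this denominator for $u=0^n$, then $d_n$ is a Fibonacci number of order $b^{n/2}$, and
$$d_n\le d\le d_n\prod_{i=1}^n(u_i+1).$$
So in both cases $\Delta(u)$ has length $O(b^{-n})$, and it has length $b^{-n(1+o(1))}$ when $u$ has $o(n)$ non-zero letters.

Let $s>\kappa_\alpha$. We cover $E$ by the intervals $\Delta(u)$ with $u\in\sL_n(f)$. By Theorem \ref{main} and (\ref{stable}), the values of $h_{s,b}$ at their lengths add up to at most $\exp\big((\kappa_\alpha-s+o(1))I_f(n)\big)$. This tends to $0$, so $\mu_{h_{s,b}}(E)=0$.

Let $s<\kappa_\alpha$. Choose $s_1\in(s,\kappa_\alpha)$ and take $K$ and $\nu$ from Theorem \ref{lower} applied to $s_1$. Let $U$ be a set of small diameter $r>0$. Let $n$ be the largest integer such that all the intervals $\Delta(u)$, where $u$ is the prefix of length $n$ of a word of $K$, have length at least $r$. By property b), $n\sim\log_b(1/r)$ as $r\to0$. The closure $\overline U$ meets at most three of these intervals, so property a) and (\ref{stable}) give
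$$\nu\big(\pi^{-1}(\overline U)\big)\le3\exp(-s_1I_f(n))=o\big(h_{s,b}(r)\big),$$
uniformly in $U$. The image of $\nu$ under $\pi$ is a probability measure carried by $E$. By the mass distribution principle, $\mu_{h_{s,b}}(E)=\infty$.
\end{proof}

\begin{thebibliography}{FGGK15}

\bibitem[BGT87]{BGT87} N. H. Bingham, C. M. Goldie and J. L. Teugels, Regular variation, \textit{Encyclopedia of Mathematics and its Applications} 27, Cambridge University Press, 1987.

\bibitem[FGGK15]{FGGK15} J. Fischer, T. Gagie, P. Gawrychowski and T. Kociumaka, Approximating LZ77 via small-space multiple-pattern matching, \textit{Algorithms -- ESA 2015}, Lecture Notes in Computer Science 9294, Springer, 2015.

\bibitem[KNP23]{KNP23} T. Kociumaka, G. Navarro and N. Prezza, Toward a definitive compressibility measure for repetitive sequences, \textit{IEEE Trans. Inform. Theory} 69 (2023), 2074--2092.

\bibitem[LZ76]{LZ76} A. Lempel and J. Ziv, On the complexity of finite sequences, \textit{IEEE Trans. Inform. Theory} 22 (1976), 75--81.

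\bibitem[MM10]{MM10} C. Mauduit and C. G. Moreira, Complexity of infinite sequences with zero entropy, \textit{Acta Arithmetica} 142 (2010), 331--346.

\bibitem[MM12]{MM12} C. Mauduit and C. G. Moreira, Generalized Hausdorff dimensions of sets of real numbers with zero entropy expansion, \textit{Ergodic Theory and Dynamical Systems} 32 (2012), 1073--1089.

\bibitem[MM18]{MM18} C. Mauduit and C. G. Moreira, Entropy ratio for infinite sequences with positive entropy, \textit{arXiv preprint}, 2018.

\bibitem[RRRS13]{RRRS13} S. Raskhodnikova, D. Ron, R. Rubinfeld and A. Smith, Sublinear algorithms for approximating string compressibility, \textit{Algorithmica} 65 (2013), 685--709.

\bibitem[SM26]{SM26} N. Stucky-Mack, Counting words of polynomially bounded complexity, \textit{preprint}, arXiv:2611.35538, 2026.

\end{thebibliography}
\end{document}
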